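\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Smp}{\textup{\textsf{Samp}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{Tight Bounds for Averaging Samplers in Smooth Normed Spaces}
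\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that optimal sampling in normed spaces cannot be derandomized. In a $2$-uniformly smooth Banach space, $O(1/\eps^2)$ independent samples estimate the mean of a bounded function on $\zo^m$ to within $\eps$. For every $K>1$, we construct a space with smoothness constant $K$ in which an averaging sampler with $O(1/\eps^2)$ samples needs $m+\eps^{-\Omega(1)}$ random bits. The case $K=1$ is Hilbert space, where $O(m+\log(1/\eps))$ bits suffice.

We also determine the trade-off between the two resources. With $t\le 2^{m-2}$ samples and $n$ random bits, the best possible error in our space is
\[
t^{-\frac12+(1+o(1))\frac{\log K}{\log n}}
\]
up to a constant factor, provided that $n$ is at least a large multiple of $m$ and superpolylogarithmic in $t$. The upper bound comes from an explicit sampler that works for all such spaces at once.

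Finally, for every constant $\alpha>0$ and all $\delta\le\eps$, we give an explicit sampler for spaces of type $2$ with failure probability $\delta$, using $O(m+\log(1/\delta))$ random bits and $O((\frac1{\eps^2}\log\frac1\delta)^{1+\alpha})$ samples. This is the sample complexity that Xun and Zuckerman achieved for real-valued functions. Our lower bound shows that in this generality $\alpha$ cannot be removed, even non-explicitly.
\end{abstract}

\section{Introduction}
Estimating a mean from random samples uses two resources, samples and random bits. Independent sampling is optimal in the first and wasteful in the second. For real-valued functions, nearly all of this randomness can be saved at no cost in samples. We study whether the same is true for vector-valued functions.

Averaging samplers were introduced by Bellare and Rompel~\cite{BR94}. Xun and Zuckerman~\cite{XZ24} stated the definition for an arbitrary normed space $V$, whose unit ball we denote by $B_V$.

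\begin{definition}[\cite{BR94,XZ24}]
A function $\Smp:\zo^n\to(\zo^m)^t$ is a $(\delta,\eps)$ $V$-sampler if every $f:\zo^m\to B_V$ satisfies
\[
\Pr_{(Z_1,\dots,Z_t)\sim\Smp(U_n)}\left[\norm{\frac1t\sum_{i=1}^t f(Z_i)-\E f}\le\eps\right]\ge1-\delta .
\]
\end{definition}

For $V=\R$ and $\delta\le\eps$, there exist samplers with $m+O(\log(1/\delta))$ random bits and $O(\log(1/\delta)/\eps^2)$ samples~\cite{CEG95}. Constructing them is a well-known open problem~\cite[Open Problem 4.24]{Vad12}. Building on~\cite{Zuc97,RVW00}, Xun and Zuckerman came within an exponent $1+\alpha$ of this sample complexity, for any constant $\alpha>0$. Matrices with the spectral norm are treated in~\cite{WX05,GLSS18,XZ24}, and most recently by Cheng and Wu~\cite{CW26}.

Xun and Zuckerman asked whether $\alpha$ can be removed, and whether other normed spaces have randomness-efficient samplers. The natural spaces for the second question are those where independent sampling converges at the usual rate.

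\begin{definition}
A normed space $V$ is \emph{$K$-smooth} if all $u,v\in V$ satisfy
\[
\frac{\norm{u+v}^2+\norm{u-v}^2}{2}\le\norm u^2+K^2\norm v^2 .
\]
It has \emph{type $2$ with constant $T$} if $\E\norm{\sum_i\sigma_iv_i}^2\le T^2\sum_i\norm{v_i}^2$ for every finite sequence $(v_i)$ in $V$, where the $\sigma_i$ are independent uniform signs.
\end{definition}

By induction on the number of vectors, a $K$-smooth space has type $2$ with constant $K$. The $1$-smooth spaces are the inner product spaces. In a space of type $2$, symmetrization and the bounded differences inequality show that $O(\log(1/\delta)/\eps^2)$ independent samples suffice, whatever the dimension.

In the familiar examples, independence is easy to give up when $\delta$ is constant. Pairwise independence works in Hilbert space. For even $q$, $q$-wise independence works in $\ell_q$ and in the Schatten $q$-class, because the $q$-th power of the norm is a polynomial of degree $q$. Together, these examples and the two questions above suggest the following.

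\begin{problem}\label{prob:main}
Does every $K$-smooth space $V$ have, for all $\delta\le\eps$, a $(\delta,\eps)$ $V$-sampler with $O(m+\log(1/\delta))$ random bits and $O(\log(1/\delta)/\eps^2)$ samples?
\end{problem}

We show that the answer is no, and we find what can be achieved instead. Table~\ref{tab:main} lists the bounds. We do not settle the explicit construction problem for $V=\R$, which remains open.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Space & Random Bits & Sample Complexity\\
\hline\hline
\cite{CEG95} (non-explicit) & $\R$ & $m+O(\log(1/\delta))$ & $O(\log(1/\delta)/\eps^2)$\\ \hline
\cite{XZ24} & $\R$ & $m+O(\log(1/\delta))$ & $O((\log(1/\delta)/\eps^2)^{1+\alpha})$\\ \hline
Pairwise~\cite{CG89}$^*$ & Hilbert & $O(m+\log(1/\eps))$ & $O(1/\eps^2)$\\ \hline
Full independence & Type $2$ & $O(m\log(1/\delta)/\eps^2)$ & $O(\log(1/\delta)/\eps^2)$\\
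\hline\hline
Corollary~\ref{cor:lower} (lower bound) & $V_K$ & $m+\eps^{-\Omega(1)}$ needed & given $O(1/\eps^2)$\\ \hline
Corollary~\ref{cor:lower} (lower bound) & $V_K$ & given $m+\polylog(1/\eps)$ & $\eps^{-2-\Omega(1/\log\log(1/\eps))}$ needed\\
\hline\hline
Theorem~\ref{thm:tradeoff}$^*$ & Type $2$ & $O(m+\eps^{-\alpha})$ & $O(1/\eps^2)$\\ \hline
Theorem~\ref{thm:tradeoff}$^*$ & Type $2$ & $O(m+\log^2(1/\eps))$ & $\eps^{-2-O(1/\log\log(1/\eps))}$\\ \hline
Theorem~\ref{thm:confidence} & Type $2$ & $O(m+\log(1/\delta))$ & $O((\log(1/\delta)/\eps^2)^{1+\alpha})$\\ \hline
\end{tabular}
\caption{Bounds for $V$-samplers. Here $\alpha>0$ is any constant, $V_K$ is the $K$-smooth space of Theorem~\ref{thm:lower}, and rows marked $*$ are for constant $\delta$.}
\label{tab:main}
\end{table}

\subsection{Our Lower Bound}
Our main theorem gives a single space that is hard for all samplers. Its smoothness constant can be arbitrarily close to that of Hilbert space.

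\begin{theorem}\label{thm:lower}
For every $K>1$, there is a $K$-smooth Banach space $V_K$ with the following property. Let $\Smp:\zo^{m+s}\to(\zo^m)^t$ be any function, where $s\ge0$ and $1\le t\le2^{m-2}$. Then there is an $f:\zo^m\to B_{V_K}$ such that every output $(Z_1,\dots,Z_t)$ of $\Smp$ satisfies
\[
\dist\bigl(\E f,\ \spn\{f(Z_1),\dots,f(Z_t)\}\bigr)\ge\frac18\,t^{-\frac12+\beta},
\qquad\text{where}\quad
\beta=\min\left\{\frac12,\ \frac{\log K}{\log(s+\log t+3)}\right\}.
\]
\end{theorem}

The sampler fails on every seed, so the bound holds for all $\delta<1$. It also holds for every estimate in the span of the samples, including weighted averages, trimmed means, and median-of-means rules that select one of several averages.

\begin{corollary}\label{cor:lower}
Fix $K>1$ and $C\ge1$. Let $\eps$ be sufficiently small, let $\delta<1$, and let $m\ge3\log(1/\eps)+2$. Every $(\delta,\eps)$ $V_K$-sampler with $t$ samples and $m+s$ random bits satisfies:
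\begin{enumerate}
\item If $t\le C/\eps^2$, then $s\ge\eps^{-\Omega(1)}$.
\item If $s\le\log^C(1/\eps)$, then $t\ge\eps^{-2-\Omega(1/\log\log(1/\eps))}$.
\end{enumerate}
\end{corollary}

The second item, with $\delta=\eps$ and $m=\Theta(\log(1/\eps))$, answers Problem~\ref{prob:main}. In contrast, the real-valued lower bound of Canetti, Even, and Goldreich~\cite{CEG95} never exceeds $m+\log(1/\delta)$ bits. Logarithmically many bits also suffice for optimal scalar Monte Carlo integration in classical function spaces~\cite{HNP04}.

\subsection{Our Samplers}
The exponent in Theorem~\ref{thm:lower} is the right one. It is attained by a sampler that needs only type $2$ and does not depend on the space.

\begin{theorem}\label{thm:tradeoff}
Let $T\ge1$, let $c\ge\max\{1,8\log T\}$ be an integer, and let $t=2^\tau$ for an integer $1\le\tau\le m$. There is an efficient sampler with $t$ samples and $O(T^8m+2^c\tau\log(2\tau))$ random bits such that, for every $V$ of type $2$ with constant $T$ and every $f:\zo^m\to B_V$,
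\[
\left(\E\norm{\frac1t\sum_{i=1}^tf(Z_i)-\E f}^2\right)^{1/2}\le26\,T\cdot t^{-\frac12+\frac{\log T}{c}} .
\]
\end{theorem}

Fix $T=K$, and suppose that we have $n$ random bits, where $n$ is at least a large multiple of $m$. Then we can afford $c=\log n-O(\log\log t)$. Once $n\ge(\log t)^{\omega(1)}$, the exponent $(\log K)/c$ is at most $(1+o(1))\beta$, which gives the trade-off in the abstract.

The two rows in Table~\ref{tab:main} follow from Markov's inequality. For the first, take $c=\lceil\alpha\tau/4\rceil$, so that $t^{(\log T)/c}\le T^{4/\alpha}$ is a constant. For the second, take $c=\lfloor\frac12\log\tau\rfloor$. Thus both items of Corollary~\ref{cor:lower} are tight up to the constants in the exponents when $m=\Theta(\log(1/\eps))$.

For small failure probability, we show that Problem~\ref{prob:main} has a positive answer once an exponent $1+\alpha$ is allowed.

\begin{theorem}\label{thm:confidence}
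Fix $\alpha>0$ and $T\ge1$. For all $0<\delta\le\eps\le1/2$, there is an efficient sampler with $O(m+\log(1/\delta))$ random bits and $O((\frac1{\eps^2}\log\frac1\delta)^{1+\alpha})$ samples that is a $(\delta,\eps)$ $V$-sampler for every $V$ of type $2$ with constant $T$.
\end{theorem}

\subsection{Limited Independence}
The same method shows that the type $2$ inequality itself needs a large sample space.

\begin{theorem}\label{thm:signs}
Let $K>1$ and let $\Omega\subseteq\{\pm1\}^t$ have at most $2^n$ elements. There are a $K$-smooth space $V$ and vectors $v_1,\dots,v_t\in B_V$ such that every $x\in\Omega$ satisfies
\[
\norm{\sum_{i=1}^tx_iv_i}\ge\frac12\,t^{\frac12+\beta},\qquad\text{where}\quad\beta=\min\left\{\frac12,\ \frac{\log K}{\log(n+2)}\right\}.
\]
\end{theorem}

There are $k$-wise independent sample spaces with $n=O(k\log t)$. So if $k$-wise independence guarantees a bound of $O(\sqrt t)$ in all $K$-smooth spaces, then $k\ge t^{\Omega(1)}$. This holds for every fixed $K>1$, whereas $k=2$ suffices for $K=1$. Comparing independent signs with other orthonormal systems in Banach spaces is a classical subject; see~\cite{PW98}.

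\subsection{Techniques}
\subsubsection{The Lower Bound}
Given a sampler, we map the domain to linearly independent vectors. For each seed, we choose a linear functional that vanishes on the sampled vectors but not on their mean. Each of the following two norms does half of what we need.
\begin{enumerate}
\item The Euclidean norm is $1$-smooth. But the functionals have norm about $\sqrt t$, so they certify an error of only $t^{-1/2}$.
\item An $\ell_q$ norm built from the functionals, with $q\approx s+\log t$, certifies constant error. But it is only $\sqrt q$-smooth.
\end{enumerate}
Interpolating with parameter $\theta$ gives smoothness $q^{\theta/2}$ and error $t^{-1/2+\theta/2}$. If the sampler uses few random bits, then $q$ is much smaller than $t$, and the error grows much faster than the smoothness constant. We stop when $q^{\theta/2}=K$.

The interpolation method is Calder\'on's~\cite{Cal64}, and its effect on convexity and smoothness is well known (see~\cite{CR82}). Interpolation with a Hilbert space was studied by Pisier~\cite{Pis10}, and was used to regularize norms for nearest neighbor search in~\cite{ANNRW18}. Our contribution here is to apply it to a norm defined by the seeds.

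\subsubsection{The Samplers}
We start with all strings of length $\log t$ and repeatedly append hash bits until the length is $m$. The error of each step is a combination of signed sums of vectors. Since bounded independence does not control such sums, we use simple tabulation hashing (see~\cite{PT12}). Its signs are products of $r$ fully independent families. Applying the type $2$ inequality once per family loses a factor of $T^r$, and Theorem~\ref{thm:signs} shows that such a loss is unavoidable.

To reach small $\delta$, we first use the two compositions of~\cite{XZ24}, which sample the seeds of a weak sampler and then sub-sample the result. The sub-sampling needs signs that work with probability $1-\delta$. We obtain them by combining the vectors in groups over a constant number of rounds. This follows the gradual reductions of Kane, Meka, and Nelson~\cite{KMN11} and Celis, Reingold, Segev, and Wieder~\cite{CRSW13}. The difference is that we apply bounded independence only to count bad groups, and never to a sum of vectors.

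\section{Preliminaries}
\paragraph{Notation.} Logarithms are in base $2$, and $U_n$ is uniform on $\zo^n$. We regard complex normed spaces as real ones when sampling. A sampler is efficient if it runs in time polynomial in its input and output lengths. For a random vector $X$, we write $\norm X_{L_k}=(\E\norm X^k)^{1/k}$.

\subsection{Smoothness and Moments}
\begin{lemma}[\cite{BCL94}]\label{lem:lq}
For every real $q\ge2$, the complex space $\ell_q$ is $\sqrt{q-1}$-smooth.
\end{lemma}

\begin{lemma}[Kahane's inequality, see {\cite[Theorem 4.7]{LT91}}]\label{lem:kahane}
For every $k\ge2$ there is a constant $\kappa_k\ge1$, with $\kappa_2=1$, such that
\[
\norm{\sum_i\sigma_iv_i}_{L_k}\le\kappa_k\norm{\sum_i\sigma_iv_i}_{L_2}
\]
for independent uniform signs $\sigma_i$ and vectors $v_i$ in any normed space.
\end{lemma}

\subsection{Extractor-Based Sampler}
\begin{lemma}[{\cite[Corollary 7.3]{RVW00}}]\label{lem:rvw}
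For $0<\delta\le\eps\le1/2$, there is an efficient sampler that estimates the mean of every $f:\zo^m\to[0,1]$ to within $\eps$ with probability at least $1-\delta$. It uses $m+O(\log(1/\delta))$ random bits and outputs $\poly(1/\eps,\log(1/\delta))$ samples, whose average is the estimate. The number of samples is a power of two.
\end{lemma}

\subsection{Interpolation of Norms}
We need only a finite-dimensional form of complex interpolation, and we include its proof.

\begin{lemma}\label{lem:interp}
Let $\norm\cdot_{(0)}$ be the Euclidean norm on $\C^d$, let $\norm\cdot_{(1)}$ be an $L$-smooth complex norm on $\C^d$, and let $0<\theta\le1$. There is a norm $\norm\cdot$ on $\C^d$ such that:
\begin{enumerate}
\item $\norm v\le\max\{\norm v_{(0)},\norm v_{(1)}\}$ for all $v$.
\item If $a_0,a_1>0$ and a linear functional $\varphi$ satisfies $|\varphi(v)|\le a_j\norm v_{(j)}$ for $j=0,1$ and all $v$, then $|\varphi(v)|\le a_0^{1-\theta}a_1^\theta\norm v$ for all $v$.
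\item $\norm\cdot$ is $L^\theta$-smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta=1$, take $\norm\cdot_{(1)}$. Otherwise, let $\Sigma=\{\zeta\in\C:0\le\re\zeta\le1\}$. Call a function on $\Sigma$ \emph{admissible} if it is bounded, continuous, and analytic in the interior. The harmonic measure at $\theta$ is a probability measure $\omega$ on the boundary of $\Sigma$ such that $g(\theta)=\int g\,d\omega$ for every admissible $g:\Sigma\to\C$. For admissible $F:\Sigma\to\C^d$ and for $v\in\C^d$, define
\[
[F]:=\left(\int\norm{F(\zeta)}_{(\re\zeta)}^2\,d\omega(\zeta)\right)^{1/2},
\qquad
\norm v:=\inf\{[F]:F\text{ admissible},\ F(\theta)=v\}.
\]
Then $\norm\cdot$ is a seminorm, and constant functions give the first item.

For the second item, let $F(\theta)=v$ and put $g(\zeta)=a_0^{\zeta-1}a_1^{-\zeta}\varphi(F(\zeta))$. On both boundary lines, $|g(\zeta)|\le\norm{F(\zeta)}_{(\re\zeta)}$. Therefore
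\[
a_0^{\theta-1}a_1^{-\theta}|\varphi(v)|=|g(\theta)|\le\int|g|\,d\omega\le[F],
\]
and we take the infimum over $F$. Applying this to the coordinate functionals shows that $\norm\cdot$ is a norm.

For the third item, let $F(\theta)=u$ and $G(\theta)=v$. Put $H_\pm(\zeta)=F(\zeta)\pm L^{\theta-\zeta}G(\zeta)$, so that $H_\pm(\theta)=u\pm v$. On the line $\re\zeta=j$, the norm $\norm\cdot_{(j)}$ is $L^j$-smooth and $|L^{\theta-\zeta}|=L^{\theta-j}$. So for both $j=0$ and $j=1$,
\[
\frac{\norm{H_+(\zeta)}_{(j)}^2+\norm{H_-(\zeta)}_{(j)}^2}{2}\le\norm{F(\zeta)}_{(j)}^2+L^{2\theta}\norm{G(\zeta)}_{(j)}^2 .
\]
Integrating gives $\frac12(\norm{u+v}^2+\norm{u-v}^2)\le[F]^2+L^{2\theta}[G]^2$. Now take the infimum over $F$ and $G$.
\end{proof}

\section{Construction of the Hard Space}
We first build a finite-dimensional norm against one sampler, and then combine these norms.

\subsection{A Norm Against One Sampler}
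Fix $K$, $\Smp$, and $\beta$ as in Theorem~\ref{thm:lower}. For a seed $x\in\zo^{m+s}$, let $S_x$ be the set of points in $\Smp(x)$.

\begin{lemma}\label{lem:one}
Let $d=2^m+1$. There are a $K$-smooth norm on $\C^d$, a function $f:\zo^m\to\C^d$ with $\norm{f(z)}\le1$ for all $z$, and linear functionals $\varphi_x$ such that, for every seed $x$:
\begin{enumerate}
\item $\varphi_x(f(z))=0$ for all $z\in S_x$.
\item $\varphi_x(\E f)$ is real and at least $1/4$.
\item $|\varphi_x(v)|\le2\,t^{1/2-\beta}\norm v$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\deg(z)$ be the number of seeds $x$ with $z\in S_x$. Its average over $z\in\zo^m$ is at most $t2^s$. Call $z$ \emph{light} if $\deg(z)\le4t2^s$. By Markov's inequality, at least $3/4$ of the points are light.

Index the standard basis of $\C^d$ by $e_*$ and $(e_z)_{z\in\zo^m}$. Define
\[
f(z):=\begin{cases}(e_*+e_z)/2&\text{if $z$ is light},\\0&\text{otherwise},\end{cases}
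\qquad
\psi_x(v):=\sum_{z\in S_x}v_z,\qquad\varphi_x(v):=v_*-\psi_x(v).
\]
Then $\varphi_x(f(z))$ equals $1/2$ if $z$ is light and outside $S_x$, and equals $0$ otherwise. This gives the first item. Since $|S_x|\le2^m/4$, we also get $\varphi_x(\E f)\ge\frac12(\frac34-\frac14)=\frac14$.

Let $q=s+\log t+3$, and define
\[
\norm v_{(1)}:=\left(|v_*|^q+\sum_z|v_z|^q+\sum_x|\psi_x(v)|^q\right)^{1/q}.
\]
With this norm, $\C^d$ is isometric to a subspace of $\ell_q$, so it is $\sqrt q$-smooth by Lemma~\ref{lem:lq}. Let $\norm\cdot$ be the norm from Lemma~\ref{lem:interp} with $L=\sqrt q$ and $\theta=2\beta$. It is $K$-smooth because $L^\theta=q^\beta\le K$.

For light $z$, we have $\norm{e_*+e_z}_{(0)}=\sqrt2$ and
\[
\norm{e_*+e_z}_{(1)}^q=2+\deg(z)\le8t2^s=2^q .
\]
Hence $\norm{f(z)}\le1$. Finally, $|\varphi_x(v)|\le\sqrt{t+1}\norm v_{(0)}\le2\sqrt t\norm v_{(0)}$ and $|\varphi_x(v)|\le2\norm v_{(1)}$. The third item follows from Lemma~\ref{lem:interp}, since $(2\sqrt t)^{1-\theta}2^\theta=2\,t^{1/2-\beta}$.
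\end{proof}

\subsection{One Space Against All Samplers}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are countably many functions $\Smp$, over all valid choices of $m$, $s$, and $t$. Let $W_1,W_2,\dots$ be the normed spaces that Lemma~\ref{lem:one} gives for them. Let $V_K$ be the Banach space of sequences $(v_i)$ with $v_i\in W_i$ and finite norm $(\sum_i\norm{v_i}^2)^{1/2}$. Summing the smoothness inequality over $i$ shows that $V_K$ is $K$-smooth.

Given $\Smp$, take $f$ from Lemma~\ref{lem:one}, with values in the corresponding summand. Fix a seed $x$, and let $w$ be in the span of $\{f(z):z\in S_x\}$. Then $w$ lies in the same summand and $\varphi_x(w)=0$. Therefore
\[
\norm{\E f-w}\ge\frac{|\varphi_x(\E f-w)|}{2\,t^{1/2-\beta}}\ge\frac18\,t^{-1/2+\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By padding the seed, we may assume $s\ge0$. Since $\delta<1$, every $f$ has a seed whose average is within $\eps$ of $\E f$. So whenever $t\le\eps^{-3}$, Theorem~\ref{thm:lower} gives
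\begin{equation}\label{eq:main}
t^{\beta}\le8\eps\sqrt t .
\end{equation}

For the first item, repeating a sample does not change the span, so \eqref{eq:main} holds with $t=\lfloor C/\eps^2\rfloor$. For $\eps<1/8$, it forces $\beta<1/2$. Hence $\beta=\log K/\log(s+\log t+3)$ and $t^\beta\le8\sqrt C$. Rearranging,
\[
s+\log t+3\ge t^{\log K/\log(8\sqrt C)},
\]
and so $s\ge\eps^{-\Omega(1)}$.

For the second item, we may assume $t\le\eps^{-3}$. For small $\eps$, we then have
\[
\beta\ge\beta_0:=\frac{\log K}{(C+1)\log\log(1/\eps)}
\]
and $\beta_0<1/2$. By \eqref{eq:main}, $t^{1-2\beta_0}\ge(8\eps)^{-2}$. Thus $t\ge(8\eps)^{-2-4\beta_0}=\eps^{-2-\Omega(1/\log\log(1/\eps))}$.
\end{proof}

\begin{remark}
The space $V_K$ has to be infinite-dimensional. In a fixed space of dimension $d$, the discretization argument of~\cite{CEG95} reduces the randomness to $m+O(\log(d/\delta))$ bits for $\delta\le\eps$, as is done for matrices in~\cite{XZ24}. However, any one sampler with $n\ge m$ random bits already fails in dimension $O(t)$. To see this, apply Lemma~\ref{lem:one} after truncating each sample to its first $\lceil\log t\rceil+2$ bits. This gives $\beta\ge\min\{1/2,\log K/\log(n+1)\}$.
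\end{remark}

\section{Construction of Samplers}
Throughout this section, $V$ has type $2$ with constant $T$. Our plan is as follows:
\begin{itemize}
\item Reduce sampling to choosing signs that make a sum of vectors small.
\item Use tabulation to get signs with small moments, which proves Theorem~\ref{thm:tradeoff}.
\item Boost these signs to high confidence, which proves Theorem~\ref{thm:confidence}.
\end{itemize}

\subsection{From Signs to Samplers}
A \emph{sign generator} on $\zo^j$ with seed length $a$ is a family of $\F_2$-linear maps $G_u:\F_2^a\to\F_2$, indexed by $u\in\zo^j$. A uniform seed $y$ gives the signs $\sigma_u=(-1)^{G_u(y)}$. A \emph{bounded $G$-sum} is a random vector distributed as $\sum_u\sigma_uv_u$ for some fixed vectors $v_u\in B_V$.

\begin{lemma}[Reduction Lemma]\label{lem:reduction}
Let $G$ be a sign generator on $\zo^j$ with seed length $a$, and let $w\ge1$. Using $a+w-1$ random bits, we can choose $h:\zo^j\to\zo^w$ such that, for every $g:\zo^{j+w}\to B_V$,
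\[
\E_{u\in\zo^j}g(u,h(u))-\E g=2^{-j}\sum_{\lambda\in\F_2^w\setminus\{0\}}X_\lambda ,
\]
where each $X_\lambda$ is a bounded $G$-sum.
\end{lemma}

\begin{proof}
Choose $y\in\F_2^{a+w-1}$ uniformly and let $y^{(i)}=(y_i,\dots,y_{i+a-1})$. Define
\[
h(u):=\bigl(G_u(y^{(1)}),\dots,G_u(y^{(w)})\bigr).
\]
Fix $\lambda\ne0$, and let $i^*$ be its last nonzero position. The $k$-th bit of $y^\lambda:=\sum_i\lambda_iy^{(i)}$ is $y_{i^*+k-1}$ plus a sum of earlier bits of $y$. So $y^\lambda$ is uniform. By linearity, $\langle\lambda,h(u)\rangle=G_u(y^\lambda)$.

Let $v_{\lambda,u}=\E_{z\in\zo^w}[(-1)^{\langle\lambda,z\rangle}g(u,z)]$, which lies in $B_V$. Fourier inversion gives
\[
g(u,h(u))=v_{0,u}+\sum_{\lambda\ne0}(-1)^{G_u(y^\lambda)}v_{\lambda,u}.
\]
Averaging over $u$ proves the lemma, with $X_\lambda=\sum_u(-1)^{G_u(y^\lambda)}v_{\lambda,u}$.
\end{proof}

Now take lengths $j_0<j_1<\dots<j_k=m$ and, for each $i<k$, a sign generator $G^{(i)}$ on $\zo^{j_i}$. Let $w_i=j_{i+1}-j_i$, and choose $h_i:\zo^{j_i}\to\zo^{w_i}$ independently by Lemma~\ref{lem:reduction}. The \emph{chain sampler} outputs one sample for each $u\in\zo^{j_0}$, obtained by applying $u\mapsto(u,h_i(u))$ for $i=0,\dots,k-1$ in turn.

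To analyze it, set $g_k=f$ and $g_i(u)=g_{i+1}(u,h_i(u))$. The sample average is $\E_ug_0(u)$, so the error is
\begin{equation}\label{eq:telescope}
\sum_{i<k}\Bigl(\E_ug_i(u)-\E_ug_{i+1}(u)\Bigr).
\end{equation}
The function $g_{i+1}$ takes values in $B_V$ and is independent of $h_i$. Conditioned on $g_{i+1}$, the $i$-th term of \eqref{eq:telescope} is therefore $2^{-j_i}$ times a sum of fewer than $2^{w_i}$ bounded $G^{(i)}$-sums.

\subsection{Tabulation}
Split $u\in\zo^j$ into $r=\lceil j/c\rceil$ characters $u_1,\dots,u_r$ of at most $c$ bits each. \emph{Tabulation with character length $c$} is the sign generator whose seed consists of tables $y_1,\dots,y_r$ of $2^c$ bits each, with $G_u(y)=y_1[u_1]+\dots+y_r[u_r]$.

\begin{lemma}\label{lem:tab}
For every $k\ge2$ and all $v_u\in V$, the tabulation signs satisfy
\[
\norm{\sum_u\sigma_uv_u}_{L_k}\le(\kappa_kT)^r\left(\sum_u\norm{v_u}^2\right)^{1/2}.
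\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Grouping by the last character, write the sum as $X=\sum_b(-1)^{y_r[b]}X_b$, where the $X_b$ depend only on the first $r-1$ tables. Condition on those tables, and apply Lemma~\ref{lem:kahane} and the type $2$ inequality. This gives the first inequality in
\[
\norm X_{L_k}\le\kappa_kT\left(\E\Bigl(\sum_b\norm{X_b}^2\Bigr)^{k/2}\right)^{1/k}\le\kappa_kT\left(\sum_b\norm{X_b}_{L_k}^2\right)^{1/2}.
\]
The second is the triangle inequality in $L_{k/2}$. Now apply the induction hypothesis to each $X_b$.
\end{proof}

Consider a step of the chain sampler from length $j$ to length $j+w$ that uses character length $c$. It needs at most $j2^c+w$ random bits. By Lemma~\ref{lem:tab} with $k=2$, its term in \eqref{eq:telescope} has $L_2$ norm at most
\begin{equation}\label{eq:step}
2^w\,T^{1+j/c}\,2^{-j/2}.
\end{equation}
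Short characters already give polynomially small error with $O(T^8m)$ random bits.

\begin{lemma}\label{lem:coarse}
For every integer $1\le\tau\le m$, there is an efficient chain sampler with $2^\tau$ samples and $O(T^8m)$ random bits whose error has $L_2$ norm at most $13\,T\,2^{-\tau/4}$.
\end{lemma}

\begin{proof}
Let $j_0=\tau$ and $j_{i+1}=\min\{m,\,j_i+\lfloor j_i/8\rfloor+1\}$. Use character length $c_0=\max\{1,\lceil8\log T\rceil\}$, so that $T^{1/c_0}\le2^{1/8}$ and $2^{c_0}\le2T^8$. By \eqref{eq:step}, the error is at most
\[
\sum_{j\ge\tau}2^{j/8+1}\cdot T2^{j/8}\cdot2^{-j/2}=2T\sum_{j\ge\tau}2^{-j/4}\le13\,T\,2^{-\tau/4}.
\]
The lengths below $m$ grow by a factor of at least $9/8$, so they sum to at most $9m$. The number of random bits is therefore at most $18T^8m+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $m'=\min\{m,2\tau\}$. If $m'<m$, go from length $m'$ to length $m$ by the chain of Lemma~\ref{lem:coarse}. These steps use $O(T^8m)$ bits and contribute error at most $13\,T\,t^{-1/2}$.

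From length $\tau$ to length $m'$, use character length $c$, and step from $j=\tau+d$ to $\min\{m',\,j+\lfloor d/8\rfloor+1\}$. Since $T^{1/c}\le2^{1/8}$, \eqref{eq:step} bounds the error of these steps by
\[
\sum_{d\ge0}2^{d/8+1}\cdot T^{1+\tau/c}\,2^{d/8}\cdot2^{-(\tau+d)/2}\le13\,T^{1+\tau/c}\,t^{-1/2}.
\]
Every step but the last increases $d$ to at least $\max\{d+1,9d/8\}$. So there are $O(\log(2\tau))$ steps, each using $O(\tau2^c)$ bits. The theorem follows since $T^{\tau/c}=t^{(\log T)/c}\ge1$.
\end{proof}

\subsection{High Confidence}
\begin{lemma}\label{lem:boost}
Fix $T\ge1$ and $0<\gamma<1/2$. There is a constant $C\ge1$ such that the following holds. For every $j\ge1$ and every power of two $\ell\ge j$, there is a sign generator $G$ on $\zo^j$, with seed length at most $C\ell$, such that every bounded $G$-sum $X$ satisfies
\[
\Pr\left[\norm X>CN^\gamma\sqrt{\ell N}\right]\le C\,2^{-\ell},\qquad\text{where }N=2^j .
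\]
The generator does not depend on $V$, and each sign is computable in time $\poly(\ell)$.
\end{lemma}

\begin{proof}
If $N\le\ell$, any signs will do, so assume $N>\ell$. Choose the following constants, in order: an integer $R$ with $2^{-R}\le\gamma$, then $\eta=\gamma/(4R)$, then $k=\lceil2/\eta\rceil$, and then an integer $c\ge1$ with $(\kappa_kT)^{1/c}\le2^\eta$. Put $\Gamma=\kappa_kT\,N^{2\eta}$.

\paragraph{The generator.}
Let $D_0=\log(N/\ell)$, $D_{i+1}=\lceil D_i/2\rceil$, and $b_i=D_i-D_{i+1}\le D_i/2$. A \emph{node of level $i$} is a string of length $\log\ell+D_i$. Level $0$ is $\zo^j$, and each node of level $i+1$ has $2^{b_i}$ children, namely its extensions at level $i$.

In round $i=0,\dots,R-1$, each node of level $i+1$ gives signs to its children by tabulation on $\zo^{b_i}$ with character length $c$. This needs a seed of at most $a=\lceil j/c\rceil2^c$ bits. To generate these seeds, choose a uniformly random polynomial of degree less than $p=\lceil\ell/j\rceil$ over $\F_{2^a}$, and evaluate it at a different point for each node. There are enough points because $a\ge j$. The seeds in a round are uniform and $p$-wise independent, and we use independent polynomials in different rounds.

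Finally, $\sigma_u$ is the product of the $R$ signs given to $u$ and its ancestors. Its exponent is $\F_2$-linear in the coefficients of the polynomials, so this is a sign generator. Its seed length is $Rpa=O(\ell)$.

\paragraph{Few nodes are bad.}
Let $W_i=\Gamma^i2^{(D_0-D_i)/2}$. We assign a vector of norm at most $W_i$ to each node of level $i$, starting with the vectors $v_u$ that define $X$. For a node of level $i+1$, form the signed sum of the vectors of its children. If this sum has norm at most $W_{i+1}=\Gamma2^{b_i/2}W_i$, assign it to the node. Otherwise, call the node \emph{bad}, set the sum aside, and assign $0$.

Condition on the rounds before round $i$. By Lemma~\ref{lem:tab}, each sum in round $i$ has $L_k$ norm at most
\[
(\kappa_kT)^{1+j/c}\,2^{b_i/2}W_i\le N^{-\eta}W_{i+1}.
\]
So each node is bad with probability at most $N^{-\eta k}\le N^{-2}$. By $p$-wise independence, the probability that the round has $p$ or more bad nodes is at most $N^pN^{-2p}\le2^{-\ell}$. Hence, except with probability $R2^{-\ell}$, every round has fewer than $p\le\ell$ bad nodes.

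\paragraph{Bounding the sum.}
The vector $X$ is a signed sum of the vectors set aside and the vectors at level $R$. In the event above, those set aside in round $i$ have total norm at most
\[
\ell\,2^{b_i}W_i\le\ell\,\Gamma^i2^{D_0/2}=\Gamma^i\sqrt{\ell N}.
\]
Since $D_R\le j2^{-R}+1$, those at level $R$ have total norm at most
\[
\ell\,2^{D_R}W_R=2^{D_R/2}\,\Gamma^R\sqrt{\ell N}\le2N^{\gamma/2}\,\Gamma^R\sqrt{\ell N}.
\]
As $\Gamma^R=(\kappa_kT)^RN^{\gamma/2}$, we conclude that $\norm X\le(R+2)(\kappa_kT)^RN^\gamma\sqrt{\ell N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:confidence}]
We may assume $\alpha\le1$. Let $Q=\log(1/\delta)/\eps^2$. Then $Q\ge4$, and $\log Q=O(\log(1/\delta))$ because $\delta\le\eps$. Implicit constants below depend only on $\alpha$ and $T$.

\paragraph{Reducing the domain.}
Lemma~\ref{lem:coarse} gives a sampler with $O(m)$ random bits and $t_1=O(\eps^{-4})$ samples whose error has $L_2$ norm at most $\eps/4$. (If the domain is smaller than this, take all of it.) Let $e(y)\in[0,1]$ be half the norm of its error on seed $y$, so that $\E e\le\eps/8$.

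Choose seeds $y_1,\dots,y_{t_2}$ by Lemma~\ref{lem:rvw}, with accuracy $\eps/8$ and failure probability $\delta/8$. This uses $O(m+\log(1/\delta))$ bits. Except with probability $\delta/8$, the average of the $e(y_i)$ is at most $\eps/4$. In that case, by the triangle inequality, the average of $f$ over the $t_1t_2$ resulting samples is within $\eps/2$ of $\E f$.

Write $t_1t_2=2^{m'}$, where $m'=O(\log Q)$ is an integer, and let $g:\zo^{m'}\to B_V$ list the values of $f$ on these samples. It remains to estimate $\E g$ to within $\eps/2$, using fresh randomness.

\paragraph{Sub-sampling.}
Let $t$ be the smallest power of two with $t\ge AQ^{1+\alpha}$, where $A\ge1$ is a constant chosen last. If $t\ge2^{m'}$, use every point. Otherwise, use a chain sampler from length $\log t$ to length $m'$, with steps of $w=\lfloor(\alpha/8)\log Q\rfloor+1$ bits, the last one possibly shorter. The number of steps is at most $k_0:=\lceil m'/w\rceil=O(1)$, independently of $A$.

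In each step, use the generator of Lemma~\ref{lem:boost} with $\gamma=\alpha/8$, where $\ell$ is the smallest power of two with $\ell\ge m'+\log(2k_0C/\delta)$. Then $\ell=O(\log(1/\delta))$, so the chain uses $O(\log(1/\delta))$ random bits.

The error \eqref{eq:telescope} involves at most $k_0 2^{m'}$ signed sums. By a union bound, all of them obey the bound of Lemma~\ref{lem:boost}, except with probability $k_02^{m'}C2^{-\ell}\le\delta/2$. Every step has $N\ge t$, so the error is then at most
\[
k_0\,2^w\,C\sqrt\ell\cdot t^{\gamma-1/2}.
\]
We have $2^w\le2Q^{\alpha/8}$, $\sqrt\ell=O(\eps\sqrt Q)$, and $t^{1/2-\gamma}\ge A^{3/8}Q^{1/2+\alpha/4}$. So the error is $O(\eps A^{-3/8})$, which is at most $\eps/2$ for large enough $A$. The two stages together fail with probability less than $\delta$.
\end{proof}

\section{Further Applications of the Lower Bound}
\subsection{Application to Limited Independence}
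\begin{proof}[Proof of Theorem~\ref{thm:signs}]
For $x\in\Omega$, let $\varphi_x(v)=\sum_ix_iv_i$, where $v_i$ here denotes the $i$-th coordinate of $v\in\C^t$. Let $q=n+2$, and define
\[
\norm v_{(1)}:=\left(\sum_{i=1}^t|v_i|^q+\sum_{x\in\Omega}|\varphi_x(v)|^q\right)^{1/q}.
\]
This norm is $\sqrt q$-smooth, so Lemma~\ref{lem:interp} with $\theta=2\beta$ gives a $K$-smooth norm. Since $\norm{e_i}_{(1)}^q\le1+2^n\le2^q$, the vectors $e_i/2$ lie in its unit ball. The functional $\varphi_x$ satisfies the hypothesis of Lemma~\ref{lem:interp} with $a_0=\sqrt t$ and $a_1=1$. Therefore
\[
\frac t2=\varphi_x\left(\sum_ix_i\frac{e_i}2\right)\le t^{1/2-\beta}\norm{\sum_ix_i\frac{e_i}2}.\qedhere
\]
\end{proof}

Tabulation is essentially optimal for this problem. For $t=2^{cr}$, it uses $n=r\,t^{1/r}$ bits and achieves $K^r\sqrt t$ in $L_2$, by Lemma~\ref{lem:tab}. For fixed $r$ and growing $t$, Theorem~\ref{thm:signs} gives a lower bound of $(\frac12-o(1))K^r\sqrt t$ for this $n$.

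\subsection{Application to General Estimators}
Theorem~\ref{thm:lower} concerns estimates in the span of the samples. If the estimator is not told the norm, then leaving the span does not help.

\begin{proposition}\label{prop:general}
Let $K$, $\Smp$, and $\beta$ be as in Theorem~\ref{thm:lower}, and let $d=2^m+1$. Consider any measurable rule that computes an estimate in $\C^d$ from the seed and the vectors $f(Z_1),\dots,f(Z_t)\in\C^d$. There are a $K$-smooth norm on $\C^d$ and a function $f$ into its unit ball for which the error is at least $\frac18t^{-1/2+\beta}$ on at least half of the seeds.
\end{proposition}

\begin{proof}
Take $\norm\cdot$, $f$, and $\varphi_x$ from Lemma~\ref{lem:one}. Each unitary matrix $M$ defines an instance, consisting of the function $Mf$ and the $K$-smooth norm $v\mapsto\norm{M^{-1}v}$.

Fix a seed $x$. Let $R_x$ be the unitary reflection that fixes $\ker\varphi_x$ and negates its orthogonal complement, so that $\varphi_x\circ R_x=-\varphi_x$. The instances $M$ and $MR_x$ agree on $S_x$, so they receive the same estimate $w$. Writing $b=\varphi_x(M^{-1}w)$, their errors are at least
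\[
\frac{|\varphi_x(\E f)-b|}{2\,t^{1/2-\beta}}\qquad\text{and}\qquad\frac{|\varphi_x(\E f)+b|}{2\,t^{1/2-\beta}} .
\]
One of these is at least $\frac18t^{-1/2+\beta}$. If $M$ is Haar distributed, then so is $MR_x$. Hence each seed fails with probability at least $1/2$ over $M$, and some $M$ makes at least half of the seeds fail.
\end{proof}

\section{Open Problems}
Several questions remain.
\begin{itemize}
\item Is there an explicit sampler for $V=\R$ with $O(m+\log(1/\delta))$ random bits and $O(\log(1/\delta)/\eps^2)$ samples? By Corollary~\ref{cor:lower}, its analysis cannot extend to all $K$-smooth spaces for any $K>1$.
\item Does Corollary~\ref{cor:lower} extend to algorithms that query adaptively, or that know the norm and may output any vector?
\item Which spaces of type $2$ have samplers with $O(1/\eps^2)$ samples and $O(m+\log(1/\eps))$ random bits for constant $\delta$? Our space is built for the purpose. Is there a classical space that behaves like it?
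\item With only $O(m+\log(1/\eps))$ random bits, can $\eps^{-2-O(1/\log\log(1/\eps))}$ samples be achieved in every space of type $2$?
\end{itemize}

\end{document}
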